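\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,times,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Almost Exact Maximin Shares for Interval Scheduling\\ with Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs with release times, deadlines and processing times are to be divided among agents, each of whom operates one machine and has her own utilities. The best known guarantee for this problem is about half of the maximin share (MMS). We show that when there are many agents, almost the whole share can be guaranteed. For every $\eps>0$ and sufficiently many agents, one schedule gives all but an $\eps$ fraction of the agents $(1-\eps)$ of their MMS, and gives the others the same up to one job. For fixed $\eps$ it can be found in expected polynomial time. The loss of one job is unavoidable. Consequently, if no job is worth more than $1/k$ of a share and $k\ge3$, the best ratio attainable for all large numbers of agents is $1-1/k$, up to a vanishing error. No such theorem holds for general hereditary set systems, even with vanishingly small items.
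\end{abstract}

\section{Introduction}

Consider a university that distributes paid tasks among its students. Each task needs an uninterrupted stretch of time inside a given window, no student can do two tasks at once, and students disagree about which tasks are attractive. A natural benchmark for a student is her \emph{maximin share} (MMS) \cite{Bud}: the utility she could secure by drawing up one timetable per student and receiving the worst of them.

Li, Li and Zhang \cite{LLZ} introduced this \emph{fair interval scheduling problem} (FISP). They proved that $1/3$ of the MMS can always be guaranteed, obtained $0.24-\eps$ in polynomial time, and asked where the limit lies. Hummel \cite{Hum} raised the existential guarantee to $m/(2m-1)$ for $m$ agents. His result holds for every hereditary set system, that is, whenever subsets of feasible sets are feasible. It tends to $1/2$ as $m$ grows.

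For additive utilities, in contrast, it was recently shown that the attainable fraction tends to $1$ \cite{FG-add,Lin}. This raises the question of whether scheduling constraints really cost a constant fraction of the share in a large market. We show that they cost one job, and only for a small minority of the agents.

\subsection{Main Results}

\textbf{Almost exact shares.} Our guarantee places no restriction on windows, processing times or utilities. It even allows the job parameters to depend on the machine.

\medskip\noindent\textbf{Main Result 1} (Theorems \ref{thm:main} and \ref{thm:poly})\textbf{.} Fix $\eps>0$, let $m$ be sufficiently large, and designate any $\eps m$ agents. There is a schedule in which every other agent receives $(1-\eps)$ of her MMS, and every designated agent receives $(1-\eps)$ of her MMS minus the utility of one job. This job can be taken to be her $\lceil(1-\eps)m\rceil$-th most valuable one. The schedule can be computed in expected polynomial time.

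\medskip In particular, every agent receives $(1-\delta-\eps)$ of her MMS if no job is worth more than $\delta$ times a share. Also, with no assumption on the jobs, every agent can receive $(1-\eps)$ of the share defined by $\lceil(1+\eps)m\rceil$ bundles.

\medskip\noindent\textbf{Limits.} The form of this guarantee cannot be improved, and it depends on the structure of time.

\medskip\noindent\textbf{Main Result 2} (Theorems \ref{thm:tight} and \ref{thm:her})\textbf{.} For every $k\ge3$ and every even $m$, there is a FISP instance with $0/1$ utilities in which all shares equal $k$ and some agent must receive at most $k-1$. For hereditary set systems with many agents, a third of the agents may be held to $4/5$ of their shares, however small the items are.

\medskip We do not determine the worst-case ratio over all instances. Main Result 2 bounds it by $2/3$. For large $m$, Main Result 1 attains $2/3-\eps$ unless almost every agent has almost $m$ jobs that are each worth more than a third of her share. In that remaining case the ratio is still only known to lie between $1/2$ and $2/3$.

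\medskip\noindent\textbf{Technique.} If each agent picks one of her own $m$ timetables at random, a constant fraction of the jobs is contested. We avoid this by recombining an agent's timetables into a new random timetable. It has nearly the same value and uses each job with nearly the same probability, but it uses any $t$ given jobs together with probability only $O(1/m)^t$. We then serve the agents one at a time. Since nobody takes jobs in a correlated way, the jobs that remain look like a random sample to every later agent. Such a sample is all that the recombination needs.

\subsection{Related Works}

FISP utilities are fractionally subadditive (XOS) \cite{LLZ}. For XOS utilities the ratio is at most $1/2$ \cite{GHS}. It is at least $5/16$ \cite{LS}, and at least $1/3-o(1)$ for many agents \cite{FG-xos}. Constant ratios for subadditive utilities were obtained very recently \cite{FF,NPS}. Li and Vetta \cite{LV} initiated the study of hereditary set systems, for which Hummel \cite{Hum} also proved an upper bound of $2/3$. That bound does not by itself apply to the narrower class of scheduling constraints. Envy-based fairness for interval scheduling is studied in \cite{BSV,Eq}.

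The closest results are those of Feige and Grinberg \cite{FG-add} and Lin et al.\ \cite{Lin} for additive utilities, which correspond to pairwise disjoint windows. There no job needs to be lost. On the efficiency side, Im, Li and Moseley \cite{ILM} approximate the maximum total weight within a factor tending to $1$ on many identical machines. In their setting all machines share one weight function and there is no guarantee per machine.

We borrow several ideas. The shift between quantiles in Section \ref{sec:pre} is a form of linear grouping \cite{FL}. Dividing a selection probability by the probability of being available is standard in online rounding \cite{Ala}. Controlling such rescalings by martingales appears in online edge coloring \cite{BSVW}. Discarding jobs to equalize survival probabilities is a device of the semi-random method \cite{MR}.

\section{Preliminaries}

\subsection{Fair Interval Scheduling Problem}

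There are $m$ agents $A=\{a_1,\dots,a_m\}$ and a set $J$ of $n$ jobs. Time is divided into slots $1,2,\dots$. Job $j$ has release time $r_j$, deadline $d_j$ and processing time $p_j$. A \emph{placement} of $j$ is a run of $p_j$ consecutive slots inside $[r_j,d_j]$. A set of jobs is \emph{feasible} if its jobs have pairwise disjoint placements. Agent $a_i$ has utility $u_i(j)\ge0$ for job $j$, and $u_i(S)$ is the largest total utility of a feasible subset of $S$. A \emph{schedule} $(X_1,\dots,X_m)$ consists of disjoint feasible sets.

In Section \ref{sec:mms} the numbers $r_j,d_j,p_j$, and hence feasibility, may depend on the agent. The examples in Section \ref{sec:neg} do not use this freedom.

\subsection{Solution Concepts}

Let $\MMS_i(k)$ be the maximum of $\min_\ell u_i(S_\ell)$ over all partitions $(S_1,\dots,S_k)$ of $J$, and let $\MMS_i=\MMS_i(m)$. A schedule is $\alpha$-MMS if $u_i(X_i)\ge\alpha\MMS_i$ for all $i$.

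We work with a relaxation of the maximin partition. A \emph{chain} is a set of pairwise disjoint placements, in which a job may be placed more than once. Its \emph{value} to an agent is the sum of her utilities over its placements.

\begin{definition}[Lottery]
A $(\tau,x)$-lottery for an agent is a random chain that always has value at least $\tau$, and in which the expected number of placements of each job is at most $x$.
\end{definition}

Choosing a uniformly random part of a maximin partition, and placing its best feasible subset, gives an $(\MMS_i(k),1/k)$-lottery.

\section{Approximately MMS Scheduling}\label{sec:mms}

\subsection{Algorithmic Framework}

Our positive results follow from one rounding theorem.

\begin{theorem}\label{thm:round}
For every $\gamma\in(0,1/2)$ there is $\Delta>0$ with the following property. Suppose that each agent $a_i$ has a $(\tau_i,x_i)$-lottery, where $x_i\le\Delta$ and $\sum_ix_i\le1-\gamma$. Then there is a schedule with $u_i(X_i)\ge(1-\gamma)\tau_i$ for all $i$.
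\end{theorem}

Agents with $\tau_i\le0$ need nothing, so we assume $\tau_i>0$. We fix the constants
\begin{gather*}
\theta=\frac{\gamma}{12},\qquad \eta=\frac{\theta^4\gamma^4}{8},\qquad K=2\lceil1/\eta\rceil,\qquad Q=\lceil2K/\theta\rceil,\\
N=KQ^2(\lfloor K/\eta\rfloor+1)^K,\qquad \pi=\frac{\theta}{2N},\qquad \Lambda=\frac{K}{\pi\theta\gamma^2}.
\end{gather*}
Constants in $O(\cdot)$ depend only on $\gamma$, and $\Delta$ is sufficiently small in terms of $\gamma$. Sections \ref{sec:pre} and \ref{sec:fill} concern a single agent with a $(\tau,x)$-lottery, $x\le\Delta$.

\subsubsection{Pre-processing}\label{sec:pre}

Give each placement in a chain of the lottery a \emph{credit}, equal to its utility divided by the value of that chain. The credits in a chain sum to $1$. A placement together with its credit is called a \emph{piece}. A piece $f$ has a job $j(f)$, a set of slots $I_f$ with first slot $s_f$, and a credit $\kappa_f$. Note that $u(j(f))\ge\tau\kappa_f$.

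\begin{lemma}\label{lem:block}
For any $\zeta\in(0,1)$, a chain can be cut in time order into $2\lceil1/\zeta\rceil$ consecutive, possibly empty \emph{blocks}, each of which is a single piece or has total credit at most $\zeta$.
\end{lemma}

\begin{proof}
Repeatedly cut off the longest prefix of credit at most $\zeta$, or the first piece if its credit exceeds $\zeta$. Any two consecutive blocks have total credit above $\zeta$, so there are fewer than $2\lceil1/\zeta\rceil$ blocks. Pad with empty blocks.
\end{proof}

Cut every chain into $K$ blocks using $\zeta=\eta$. The \emph{type} of a chain is $v=(v_1,\dots,v_K)$, where $v_k$ is the credit of block $k$ rounded down to a multiple of $\eta/K$. Thus $1-\eta\le\sum_kv_k\le1$. Let $t_k$ be the last slot used by the first $k$ blocks, or $0$ if they are empty.

For each type and each $1\le k<K$, sort the chains of that type by $t_k$. Divide them into $Q$ consecutive groups of equal probability, splitting atoms of the distribution if necessary. Let $q_k\in\{1,\dots,Q\}$ be the index of the group containing the chain, and put $q_0=q_K=1$.

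The \emph{class} of block $k$ is $c=(k,v,q_{k-1},q_k)$, and we write $v_c=v_k$. There are at most $N$ classes. Let $P(c)$ be the probability that block $k$ of the random chain has class $c$. The class is \emph{common} if $P(c)\ge\pi$. It is \emph{large} if $v_c>\eta$ and \emph{small} otherwise. A block of a large class is a single piece of credit at least $v_c$. A block of a small class has credit at most $2\eta$.

Let $y^c_f$ be the probability that block $k$ contains $f$, given that its class is $c$. The \emph{pieces of $c$} are those with $y^c_f>0$. Put $y^c(j)=\sum_{f:j(f)=j}y^c_f$. From the definitions,
\begin{align}
&\sum_{f:\,t\in I_f}y^c_f\le1\quad\text{for every slot }t,\label{y1}\\
&v_c\le\sum_fy^c_f\kappa_f\le\min\{1,\ v_c+\eta/K\},\label{y2}\\
&\sum_cP(c)\,y^c(j)\le x\quad\text{for every job }j.\label{y3}
\end{align}
By \eqref{y3}, $y^c(j)\le x/\pi$ for every common class. For a large class, $\sum_fy^c_f=1$.

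We next choose one class per position so that their pieces cannot collide. Draw a chain $C^1$ from the lottery. For $k=1,\dots,K-1$, draw $C^{k+1}$ from the lottery conditioned on having the type of $C^1$ and on
\[
q_k(C^{k+1})\equiv q_k(C^k)+1\pmod Q.
\]
Let $c_k$ be the class of block $k$ of $C^k$. We call $(c_1,\dots,c_K)$ the \emph{template}. It is \emph{good} if all its classes are common and $q_k(C^k)\ne Q$ for all $k<K$.

\begin{lemma}\label{lem:temp}
Each class $c$ occurs in the template with probability $P(c)$. The template is good with probability at least $1-\theta$. In a good template, pieces of classes in different positions occupy disjoint slots.
\end{lemma}

\begin{proof}
Given the type, $q_k$ is uniform, and a cyclic shift preserves the uniform distribution. By induction, each $C^k$ is therefore distributed as the lottery. This proves the first claim. It also shows that the template fails to be good with probability at most $N\pi+K/Q\le\theta$.

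Fix a good template. For $k<K$, let $\sigma_k$ be the largest $t_k$ among the chains of its type that lie in group $q_k(C^k)$. Pieces of $c_k$ end by slot $\sigma_k$. Pieces of $c_{k+1}$ come from chains in the next group. These chains have $t_k\ge\sigma_k$, so the pieces start after $\sigma_k$. Finally, $\sigma_k\le t_k(C^{k+1})\le t_{k+1}(C^{k+1})\le\sigma_{k+1}$ for $k<K-1$, which handles non-adjacent positions.
\end{proof}

\subsubsection{Template-Filling Procedure}\label{sec:fill}

When the agent is served, only a set $F$ of jobs is still free. Each job will be free with a known probability $b\in[\gamma^2,1]$. Put $z_j=1/b$ for $j\in F$ and $z_j=0$ otherwise, and write $z_f=z_{j(f)}$. Call a piece $f$ of a small class $c$ \emph{crowded} if
\[
\sum_{g:\,s_f\in I_g}y^c_gz_g>1+\theta .
\]

\begin{definition}[Adequacy]
The vector $z$ is \emph{adequate} for the agent if every common class $c$ satisfies
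\[
\sum_fy^c_fz_f\ge1-\theta\quad\text{if $c$ is large},\qquad
\sum_{f\text{ not crowded}}y^c_fz_f\kappa_f\ge v_c-\frac{\theta}{K}\quad\text{if $c$ is small}.
\]
\end{definition}

\begin{algorithm}[ht]
\caption{Template-Filling}\label{alg:fill}
\begin{algorithmic}[1]
\REQUIRE A $(\tau,x)$-lottery and an adequate vector $z$.
\STATE Draw a template. If it is not good, return $\emptyset$.
\FOR{each class $c$ of the template, independently}
\IF{$c$ is large}
\STATE Select one piece $f$ of $c$, with probability proportional to $y^c_fz_f$.
\ELSE
\FOR{each piece $f$ of $c$ that is not crowded, in order of $s_f$}
\STATE Set $\tilde y_f=(1-2\theta)y^c_fz_f$ and $\alpha_f=1-\sum\{\tilde y_g: g\text{ scanned before }f,\ s_f\in I_g\}$.
\STATE If no selected piece contains $s_f$, select $f$ with probability $\tilde y_f/\alpha_f$.
\ENDFOR
\ENDIF
\ENDFOR
\STATE Return the set $Y$ of jobs of the selected pieces.
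\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:fill}
Let $z$ be adequate. Algorithm \ref{alg:fill} returns a feasible set $Y\subseteq F$, and $u(Y)\ge(1-\gamma)\tau$ with probability at least $1-3\theta$. Let $X$ be distributed as $Y$ conditioned on this event. Then, for every job $j$ and every set $T$ of jobs,
\[
\Pr[j\in X]\le(1+\gamma/2)\,xz_j,\qquad \Pr[T\subseteq X]\le(2\Lambda x)^{|T|}.
\]
\end{lemma}

\begin{proof}
Fix a good template.

\emph{Selection probabilities.} Consider a scanned piece $f$ of a small class. Since $f$ is not crowded,
\[
\alpha_f-\tilde y_f\ge1-(1-2\theta)(1+\theta)\ge\theta .
\]
Hence $\tilde y_f/\alpha_f$ is a probability, and it is at most $\tilde y_f/\theta$. An earlier piece of the class meets $I_f$ exactly when it contains $s_f$. So the selected pieces are disjoint, and at most one of them contains $s_f$. By induction along the scan, $s_f$ is uncovered with probability $\alpha_f$ when $f$ is reached, and $f$ is selected with probability exactly $\tilde y_f$.

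In a large class, $f$ is selected with probability at most $y^c_fz_f/(1-\theta)$. Only pieces with $z_f>0$ are ever selected. Together with Lemma \ref{lem:temp}, this shows that $Y$ is a feasible subset of $F$.

Regard pieces in different positions as distinct, and let $h_f=y^c_fz_f/\theta$ for a piece $f$ of class $c$. Any given distinct pieces are all selected with probability at most the product of their $h_f$. Indeed, positions are independent, a large class yields only one piece, and in a small class the bound $h_f$ holds conditionally on all earlier decisions. Since $z_f\le\gamma^{-2}$, summing over the whole template gives
\begin{equation}\label{eq:h}
\sum_{f:\,j(f)=j}h_f\le\Lambda x\quad\text{for every job }j,\qquad\qquad \sum_fh_f\kappa_f\le\frac{2}{\theta\gamma^2}.
\end{equation}
In particular, $\Pr[T\subseteq Y]\le(\Lambda x)^{|T|}$.

\emph{Value.} Let $V_c$ be the credit selected in class $c$. If $c$ is large, then $V_c\ge v_c$. If $c$ is small, adequacy gives $\E V_c\ge(1-2\theta)(v_c-\theta/K)$. In that case also $\E V_c\le2\eta/\gamma^2$, and two distinct pieces $f,g$ are both selected with probability at most $\tilde y_f\tilde y_g/\theta$. Therefore
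\[
\E V_c^2\le2\eta\,\E V_c+\frac{(\E V_c)^2}{\theta}\le\frac{4\eta}{\theta\gamma^2}\,\E V_c .
\]
By \eqref{y2}, the means $\E V_c$ of the small classes sum to at most $2/\gamma^2$. Their total credit thus has variance at most $8\eta/(\theta\gamma^4)=\theta^3$. By Chebyshev's inequality, with probability at least $1-\theta$,
\[
\sum_cV_c\ge(1-2\theta)(1-\eta-\theta)-\theta\ge1-5\theta .
\]

A job may be selected more than once. By \eqref{eq:h}, the pieces of such jobs have expected total credit at most $2\Lambda x/(\theta\gamma^2)$, which is at most $\theta^2$ for small $\Delta$. This credit exceeds $\theta$ with probability at most $\theta$. So, given a good template, $u(Y)\ge(1-6\theta)\tau\ge(1-\gamma)\tau$ with probability at least $1-2\theta$. Over the choice of the template, the probability is at least $1-3\theta$.

\emph{Conditioning.} Averaging over templates, Lemma \ref{lem:temp} and \eqref{y3} give
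\[
\Pr[j\in Y]\le\sum_cP(c)\,\frac{y^c(j)z_j}{1-\theta}\le\frac{xz_j}{1-\theta}.
\]
Conditioning multiplies probabilities by at most $1/(1-3\theta)\le2$. Finally, $1/((1-\theta)(1-3\theta))\le1/(1-\gamma/3)\le1+\gamma/2$.
\end{proof}

\subsubsection{Sequential Allocation Procedure}

Order the agents so that $x_1\le\dots\le x_m$, and put
\[
b_i=1-(1+\gamma)\sum_{l\le i}x_l\ \ge\ \gamma^2,\qquad
\rho_i=1-\frac{b_i}{b_{i-1}}=\frac{(1+\gamma)x_i}{b_{i-1}} .
\]
After serving $a_i$, Algorithm \ref{alg:seq} discards some further jobs, so that every free job leaves in round $i$ with the same probability $\rho_i$.

\begin{algorithm}[ht]
\caption{Sequential Allocation}\label{alg:seq}
\begin{algorithmic}[1]
\STATE Set $F_0=J$. Throughout, $z^i_j=\mathbf 1[j\in F_i]/b_i$.
\FOR{$i=1,\dots,m$}
\STATE If $z^{i-1}$ is adequate for $a_i$, draw $X_i$ as in Lemma \ref{lem:fill}. Otherwise set $X_i=\emptyset$.
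\STATE Let $\phi_j$ be the probability that the previous step puts $j$ in $X_i$.
\STATE Discard each $j\in F_{i-1}\setminus X_i$ independently with probability $(\rho_i-\phi_j)/(1-\phi_j)$.
\STATE Let $R_i$ consist of $X_i$ and the jobs just discarded. Set $F_i=F_{i-1}\setminus R_i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Lemma \ref{lem:fill} gives $\phi_j\le\rho_i$, so the discarding probability lies in $[0,\rho_i]$. Conditionally on any history before round $i$, the following hold.
\begin{itemize}
\item[(R1)] Each $j\in F_{i-1}$ belongs to $R_i$ with probability exactly $\rho_i$.
\item[(R2)] For every set $T$, $\Pr[T\subseteq R_i]\le(2\Lambda x_i+\rho_i)^{|T|}\le(\Lambda'x_i)^{|T|}$, where $\Lambda'=2\Lambda+2/\gamma^2$.
\end{itemize}
For (R2), sum over the possible sets $T\cap X_i$. By (R1), each sequence $z^0_j,z^1_j,\dots$ is a martingale that starts at $1$. Property (R2) makes weighted sums of these martingales concentrate.

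\begin{lemma}\label{lem:conc}
Fix $i$ and weights $0\le w_j\le x_i/\pi$ with $\sum_jw_j\le1$. Then
\[
\E\Big(\sum_jw_j(z^{i-1}_j-1)\Big)^4=O(x_i^2).
\]
\end{lemma}

\begin{proof}
Let $S_l=\sum_jw_j(z^l_j-1)$. For $l<i$, the increment $\xi_l=S_l-S_{l-1}$ satisfies
\[
\xi_l=\frac1{b_l}\sum_{j\in F_{l-1}}w_j\big(\rho_l-\mathbf 1[j\in R_l]\big),\qquad
|\xi_l|\le\gamma^{-2}\big(\rho_l+w(R_l)\big).
\]
Write $\E_l$ for expectation given the history before round $l$, and let $s\in\{2,4\}$. Expand $w(R_l)^s$ and group the terms according to which of the $s$ jobs coincide. By (R2), a group of $e$ coinciding jobs contributes a factor of at most
\[
\Lambda'x_l\sum_jw_j^e\le\Lambda'x_l(x_i/\pi)^{e-1}.
\]
Since $x_l\le x_i$ and $\rho_l=O(x_l)$, we get $\E_l\,\xi_l^s=O(x_lx_i^{s-1})$ for every history.

As $\sum_lx_l\le1$, it follows that $\E S_l^2=O(x_i)$ for all $l<i$. Using $\E_l\,\xi_l=0$ and $4S\xi^3\le2S^2\xi^2+2\xi^4$, we obtain
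\[
\E S_l^4\le\E S_{l-1}^4+8\,\E\big[S_{l-1}^2\,\E_l\,\xi_l^2\big]+3\,\E\xi_l^4\le\E S_{l-1}^4+O(x_lx_i^2).
\]
Summing over $l<i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:adeq}
The vector $z^{i-1}$ fails to be adequate for $a_i$ with probability $O(x_i^2)$.
\end{lemma}

\begin{proof}
There are at most $N$ classes, so it suffices to treat one common class $c$ of $a_i$. Write $z=z^{i-1}$. If $c$ is large, apply Lemma \ref{lem:conc} with $w_j=y^c(j)$, and then Markov's inequality.

Suppose that $c$ is small. By \eqref{y2}, Lemma \ref{lem:conc} applies to $w_j=\sum_{f:j(f)=j}y^c_f\kappa_f$. Hence
\[
\sum_fy^c_fz_f\kappa_f\ge v_c-\frac{\theta}{2K}
\]
except with probability $O(x_i^2)$.

For a fixed piece $f$, by \eqref{y1} the lemma also applies to $w_j=\sum\{y^c_g:j(g)=j,\ s_f\in I_g\}$. So $f$ is crowded with probability $O(x_i^2)$, and therefore
\[
\E\sum_{f\text{ crowded}}y^c_fz_f\kappa_f\le\gamma^{-2}\sum_fy^c_f\kappa_f\Pr[f\text{ is crowded}]=O(x_i^2).
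\]
The sum over crowded pieces thus exceeds $\theta/(2K)$ with probability $O(x_i^2)$. Subtracting it from the first sum gives the claim. No union bound over pieces or slots was used, so the estimate does not depend on the number of jobs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:round}]
By Lemma \ref{lem:adeq}, some agent meets an inadequate vector with probability $O(\sum_ix_i^2)=O(\Delta)$. This is at most $1/4$ for small $\Delta$. Otherwise Lemma \ref{lem:fill} gives every agent a feasible set of utility at least $(1-\gamma)\tau_i$, and these sets are disjoint by construction.
\end{proof}

\subsubsection{Main Existential Theorem}

Maximin partitions give $\sum_ix_i=1$, whereas Theorem \ref{thm:round} needs some slack. We create the slack by letting a few agents give up one block.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2)$ there is $m_0$ such that the following holds for every FISP instance with $m\ge m_0$. Let $\lambda_i$ be the utility of the $\lceil(1-\eps)m\rceil$-th most valuable job of $a_i$, or $0$ if there are fewer jobs. For every $D\subseteq A$ with $|D|\ge\eps m$, there is a schedule with
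\[
u_i(X_i)\ge\begin{cases}(1-\eps)\MMS_i&\text{if }a_i\notin D,\\ (1-\eps)\MMS_i-\lambda_i&\text{if }a_i\in D.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $K_0=2\lceil2/\eps\rceil$ and $\gamma=\eps^2/(8K_0)$. Take $\Delta$ from Theorem \ref{thm:round}, and let $m_0=2/\Delta$. Start with a $(\tau_i,(1+\gamma)/m)$-lottery for each agent, where $\tau_i\ge(1-\gamma)\MMS_i$. A maximin partition provides one. The weaker parameters are for use in Section \ref{sec:poly}.

Fix $a_i\in D$. If $\tau_i=0$, give her the empty chain, which meets the bounds below. Otherwise let $G$ be the event that her chain contains no job of utility above $\lambda_i$. There are fewer than $(1-\eps)m$ such jobs, so
\[
g:=\Pr[G]\ge1-(1-\eps)(1+\gamma)\ge\eps/2 .
\]
Put $\beta=g/(2K_0)$ and modify her lottery in two steps.
\begin{enumerate}
\item With probability $\beta$, draw the chain conditioned on $G$. Otherwise draw it as before.
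\item If the chain satisfies $G$, cut it into $K_0$ blocks by Lemma \ref{lem:block} with $\zeta=\eps/2$, and delete a uniformly random block.
\end{enumerate}
The probability of a chain outside $G$ is multiplied by $1-\beta$. The probability of a chain in $G$ is multiplied by at most $1+1/(2K_0)$, and each of its placements then survives with probability $1-1/K_0$. The product of these two factors is at most $1-\beta$. So the expected number of placements of each job is now at most
\[
\Big(1-\frac{\eps}{4K_0}\Big)\frac{1+\gamma}{m}.
\]
The deleted block has credit at most $\eps/2$ or is a single job of utility at most $\lambda_i$. Hence the remaining chain has value at least $(1-\eps/2)\tau_i-\lambda_i$.

The resulting lotteries satisfy $x_i\le\Delta$ and
\[
\sum_ix_i\le(1+\gamma)\Big(1-\frac{\eps^2}{4K_0}\Big)=(1+\gamma)(1-2\gamma)\le1-\gamma .
\]
Apply Theorem \ref{thm:round}, and note that $(1-\gamma)^2(1-\eps/2)\ge1-\eps$.
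\end{proof}

\begin{corollary}\label{cor}
For every $\eps\in(0,1/2)$ and all sufficiently large $m$, the following hold.
\begin{enumerate}
\item[(a)] Let $\delta\ge0$. Suppose that at least $\eps m$ agents $a_i$ each have fewer than $(1-\eps)m$ jobs of utility above $\delta\MMS_i$. Then a $(1-\delta-\eps)$-MMS schedule exists.
\item[(b)] Every instance has a schedule with $u_i(X_i)\ge(1-\eps)\MMS_i(\lceil(1+\eps)m\rceil)$ for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), let $D$ consist of those agents, who have $\lambda_i\le\delta\MMS_i$. For (b), apply Theorem \ref{thm:round} with $x_i=1/\lceil(1+\eps)m\rceil$ and $\gamma=\eps/2$.
\end{proof}

\subsection{Polynomial-time Implementation}\label{sec:poly}

Computing $\MMS_i$ is NP-hard. However, a chain may repeat jobs, and this makes lotteries easy to find.

\begin{lemma}\label{lem:lot}
For each agent and each $\gamma\in(0,1/2)$, a $(\tau,(1+\gamma)/m)$-lottery with $\tau\ge(1-\gamma)\MMS_i$ can be computed in time polynomial in the input length and $1/\gamma$.
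\end{lemma}

\begin{proof}
Let $\alpha=\gamma/2$, and consider a guess $0<\mu\le\MMS_i$. Suppose the jobs have nonnegative prices that sum to $1$. Then some part of the maximin partition contains a feasible set of utility at least $\mu$ and price at most $1/m$.

Round the prices up to multiples of $\alpha/(mn)$. Cap the utilities at $\mu$ and round them down to multiples of $\alpha\mu/n$. That set now has price at most $(1+\alpha)/m$ and value at least $(1-\alpha)\mu$.

Dynamic programming finds a chain of at most $n$ placements that meets these two bounds. For each number of placements, rounded price and rounded value, we store the earliest time at which such a chain can finish. A transition appends any job at its earliest possible start. The table has polynomial size, because it need not record which jobs were used.

Use this routine as the oracle in the multiplicative weights method for packing constraints \cite{AHK}, with one constraint per job. A chain uses a job at most $n$ times. So after $\mathrm{poly}(n,m,1/\alpha)$ rounds, the uniform distribution on the chains found uses each job at most $(1+2\alpha)/m$ times in expectation.

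Start with $\mu=\sum_ju_i(j)$, and multiply $\mu$ by $1-\alpha$ whenever the oracle fails. The first successful guess is at least $(1-\alpha)\MMS_i$, and we take $\tau=(1-\alpha)\mu$. If all utilities are zero, or the oracle fails for a guess below the smallest positive utility, then $\MMS_i=0$ and the empty chain suffices.
\end{proof}

\begin{theorem}\label{thm:poly}
For fixed $\eps$, the schedule in Theorem \ref{thm:main} can be found in expected polynomial time, with all numbers encoded in binary.
\end{theorem}

\begin{proof}
Lemma \ref{lem:lot} supplies explicit lotteries of polynomial support. From them we can compute the modified lotteries, the classes and the numbers $y^c_f$, and we can test adequacy. The set $X$ of Lemma \ref{lem:fill} is sampled by repeating Algorithm \ref{alg:fill} until it succeeds. The only remaining issue is that Algorithm \ref{alg:seq} uses the exact probabilities $\phi_j$.

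Instead, in a round $i$ with an adequate vector, draw $M=O(m^2\log(mn))$ independent copies of $X$. If some job occurs in more than $\rho_iM$ copies, set $X_i=\emptyset$ and $\phi_j=0$ for all $j$. Otherwise let $X_i$ be a uniformly random copy, and let $\phi_j$ be the frequency of $j$ among the copies.

Property (R1) holds given the copies. Property (R2) holds because $X_i$ is a subset of a uniformly random copy, which is distributed as $X$. So Lemmas \ref{lem:conc} and \ref{lem:adeq} remain valid.

By Lemma \ref{lem:fill}, $\rho_i$ exceeds the true probability of each job by at least $\gamma x_i/2\ge\gamma/(4m)$. By Hoeffding's inequality, $M$ can be chosen so that with probability at least $3/4$ no round has an over-represented job. A run therefore serves all agents with probability at least $1/2$. Failure is detectable, and we repeat until a run succeeds.
\end{proof}

\section{Impossibility Results}\label{sec:neg}

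\subsection{One Job Must Be Lost}

\begin{theorem}\label{thm:tight}
For every $k\ge3$ and every even $m\ge2$, there is a FISP instance with $0/1$ utilities in which $\MMS_i=k$ for all $i$, and every schedule gives some agent at most $k-1$.
\end{theorem}

\begin{proof}
First let $k=3$, and take the following jobs.
\begin{center}
\begin{tabular}{c|ccccc}
job & copies & window & processing time & utility to $a_1,\dots,a_{m-1}$ & utility to $a_m$\\\hline
$L$ & $m$ & $[1,4]$ & 2 & 1 & 1\\
$R$ & $m$ & $[5,8]$ & 2 & 1 & 1\\
$L'$ & $m/2$ & $[1,4]$ & 4 & 1 & 0\\
$R'$ & $m/2$ & $[5,8]$ & 4 & 1 & 0\\
$C$ & $m$ & $[3,6]$ & 4 & 0 & 1
\end{tabular}
\end{center}
The first $m-1$ agents can form $m/2$ bundles $\{L,L,R'\}$ and $m/2$ bundles $\{L',R,R\}$. Agent $a_m$ can form $m$ bundles $\{L,C,R\}$. Each agent values exactly $3m$ jobs, so all shares equal $3$.

Suppose that everyone receives at least $3$. If $a_m$ holds a $C$, she has room for only one $L$ and one $R$. If she does not, she has room for two of each. In both cases she holds at least one $L$ and at least one $R$.

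Any other agent who holds an $R'$ needs two copies of $L$. At most $m-1$ copies of $L$ remain, so these agents hold at most $m/2-1$ copies of $R'$. Symmetrically, they hold at most $m/2-1$ copies of $L'$. Their total utility is thus at most $2(m-1)+(m-2)<3(m-1)$, a contradiction.

For $k>3$, add $k-3$ further slots. Each has $m$ unit jobs that fit only in that slot and have utility $1$ to everyone. All shares become $k$, and an agent with utility $k$ must still obtain $3$ from the first eight slots.
\end{proof}

In these instances $\lambda_i=1$. Hence $\lambda_i$ in Theorem \ref{thm:main} cannot be replaced by any smaller constant multiple of $\lambda_i$, even when $D=A$. Likewise, the ratio $1-\delta$ in Corollary \ref{cor}(a) is optimal for every $\delta=1/k$ with $k\ge3$.

\subsection{General Hereditary Set Systems}

Now replace the feasible sets by an arbitrary downward-closed family common to all agents. The next example adapts the standard product construction for XOS utilities.

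\begin{theorem}\label{thm:her}
For all sufficiently large $m$, there is a hereditary set system in which no item is worth more than $2m4^{-m}$ of any agent's MMS, and every allocation leaves at least $m/3$ agents with at most $4/5$ of their MMS.
\end{theorem}

\begin{proof}
The items are the vectors $e\in\{0,\dots,m\}^m$. Let $\nu$ be the product measure in which each coordinate equals $0$ with probability $1/4$ and takes each other value with probability $3/(4m)$. A set is feasible if it lies in some $B_{i,k}=\{e:e_i=k\}$ with $k\ge1$. Agent $a_i$ values $e$ at $(4m/3)\nu(e)$ if $e_i\ne0$, and at $0$ otherwise. Then $u_i(B_{i,k})=1$ and $\MMS_i=1$, and the bound on single items holds.

For $l\ne i$ we have $u_i(B_{l,k})=3/4$. So an agent $a_i$ with utility above $4/5$ uses one of her own sets $B_{i,k}$. Any $s=\lceil2m/3\rceil$ such agents have total utility at most
\[
\frac{4m}{3}\Big(1-\Big(1-\frac3{4m}\Big)^s\Big)=\Big(\frac43\big(1-\exp(-1/2)\big)+o(1)\Big)m<0.53\,m<\frac45s .
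\]
This is a contradiction, so fewer than $2m/3$ agents have utility above $4/5$.
\end{proof}

\section{Conclusion and Future Directions}

With many agents, scheduling constraints are compatible with almost exact maximin shares, up to one job for a small minority, and this loss is necessary. Two questions remain. The first is whether $2/3$ is the limiting ratio over all FISP instances. By Corollary \ref{cor}(a), the only case left is that in which almost every agent has almost $m$ jobs worth more than a third of her share. The second concerns the number of agents. Our $m_0$ is exponential in a polynomial of $1/\eps$, because we enumerate the types of chains, and it would be valuable to know whether a polynomial bound suffices.

\end{document}
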